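\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\WL}{\mathrm{WL}}
\DeclareMathOperator{\tr}{tr}

\title{Taut foliations, the trefoil and the Whitehead link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Santoro's classification of the rational homology
sphere surgeries on the Whitehead link that are L-spaces, and of those that
carry coorientable taut foliations. All the foliations come from one explicit
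construction, without branched surfaces. We foliate the trefoil exterior so
that the core of a Hopf band lies in a leaf and has hyperbolic holonomy. We
then realise the surgeries on this curve by adding a closed $1$-form.
\end{abstract}

\section{Introduction}

The subject of this note is a test case for the following conjecture of
Boyer--Gordon--Watson \cite{BGW} and Juh\'asz \cite{J}.

\begin{conj}[L-space conjecture]
An irreducible rational homology $3$-sphere has either all or none of these
properties: it carries a cooriented taut foliation; it is not an L-space; its
fundamental group is left orderable.
\end{conj}

The first property implies the second \cite{OS1,Bow,KR}. To prove the converse
for a family of manifolds one has to build foliations, and Santoro \cite{S1}
did this for the surgeries on the Whitehead link $\WL=K_1\sqcup K_2$.

This link has linking number zero, and its two unknotted components are
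exchanged by an isotopy. As in \cite{S1}, we take the chirality for which
$+1$-surgery on one component turns the other into the right-handed trefoil. We
write $S^3_{r_1,r_2}(\WL)$ for the surgery with coefficients $r_1,r_2$.

\begin{theorem}[Santoro {\cite[Theorem 1.1]{S1}}]\label{main}
Let $r_1,r_2$ be non-zero rational numbers and let $M=S^3_{r_1,r_2}(\WL)$.
\begin{itemize}
\item $M$ is an L-space exactly when $\min(r_1,r_2)\geq 1$.
\item $M$ carries a cooriented taut foliation exactly when $\min(r_1,r_2)<1$.
\end{itemize}
\end{theorem}

In \cite{S1} the L-spaces are found with the results of Rasmussen--Rasmussen
\cite{RR} and Gorsky--Liu--Moore \cite{GLM}. The foliations are obtained by
covering the set of slopes with several regions, drawing a branched surface for
each, and applying Li's theory of laminar branched surfaces \cite{L1,L2}.
Branched surfaces are also the tool in the later extensions to fibered
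hyperbolic two-bridge links \cite{S2} and to the Borromean rings
\cite[Theorem 3.1]{S3}, and in the approach of Lyu--Nie through $(1,1)$-knots
\cite{LN}. Santoro--Zhou \cite{SZ} have classified the L-space surgeries on all
two-bridge links, and Massoni--Zung \cite{MZ} study sets of boundary slopes of
foliations by contact methods.

Our aim is to prove Theorem \ref{main} without any of this machinery. The
exterior of $\WL$ is the trefoil exterior with one curve of the fiber surface
removed, and we treat the two boundary tori one after the other.

Call a foliation of a compact oriented $3$-manifold $Y$ with toroidal boundary
\textbf{fillable} if it is cooriented, smooth near $\partial Y$, transverse to
$\partial Y$ and linear on each boundary torus, and if every leaf meets
$\partial Y$. Say that a closed curve in a leaf has \textbf{hyperbolic holonomy}
if its holonomy germ is smoothly conjugate to $z\mapsto e^{\kappa}z$ with
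$\kappa\neq0$.

\begin{theorem}\label{trefoil}
Let $X$ be the exterior of the right-handed trefoil. Write its fiber surface
$F$ as a plumbing of two Hopf bands, and let $e$ be the core of one of them.
For every real $r<1$ with $r\neq 0$, there is a smooth fillable foliation of
$X$ with boundary slope $r$ such that a neighbourhood of $e$ in $F$ lies in a
leaf and $e$ has hyperbolic holonomy.
\end{theorem}

\begin{prop}\label{surgery}
Let $\F$ be a smooth fillable foliation of $Y$. Let
$\gamma\subset\operatorname{int}Y$ be a simple closed curve in a leaf, with
hyperbolic holonomy, and let $s$ be any slope on $\gamma$ other than the
framing given by the leaf. Then the exterior of $\gamma$ in $Y$ has a fillable
foliation that agrees with $\F$ near $\partial Y$ and has slope $s$ on the new
boundary torus.
\end{prop}

For $\gamma=e$, the one excluded slope is the meridian of $K_2$. The two
statements therefore cover all non-zero $r_1<1$ and all $r_2$ at once.

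Several of the ideas have a history. Foliations on the trefoil surgeries of
slope $r<1$ are known from the theory of foliations transverse to Seifert
fibrations \cite{EHN,JN,N}; see also \cite{Ro}. The use of lifted M\"obius
transformations comes from that theory. What Theorem \ref{trefoil} adds is the
position and the holonomy of $e$. The Whitehead link exterior is also known to
be the complement of the lift of the shortest closed geodesic of the modular
surface \cite{PPR}, which explains why a hyperbolic element appears. Foliating
all fillings but one from a single structure is the idea of persistent
foliations \cite{G2,DR,D,Sch}, usually carried out by blowing up leaves and
inserting saddles. Proposition \ref{surgery} is a version of it in which
nothing is blown up, and it may be familiar to experts. The argument for
L-spaces is the standard induction of \cite{OS2,KMOS}, applied to links in
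\cite{Liu}. We do not revisit the other results of \cite{S1}.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:L} shows that the surgeries
with $r_1,r_2\geq1$ are L-spaces. Section \ref{sec:fol} concerns foliations.
After the conventions of Subsection \ref{sec:back}, we prove Theorem
\ref{trefoil} in Subsection \ref{sec:constr}, Proposition \ref{surgery} in
Subsection \ref{sec:surg} and Theorem \ref{main} in Subsection \ref{sec:WL}.

\section{L-spaces}\label{sec:L}

A rational homology sphere $M$ is an \textbf{L-space} if $\widehat{HF}(M)$ is
free of rank $|H_1(M)|$. Examples are $S^3$, lens spaces and the Poincar\'e
sphere \cite[Section 2]{OS2}. We need one consequence of the surgery exact
triangle.

\begin{prop}[{\cite[Proposition 2.1]{OS2}}]\label{triangle}
Let $Y$ be a compact oriented $3$-manifold with torus boundary, and let
$\alpha,\beta$ be a basis of $H_1(\partial Y)$. If the fillings $Y(\alpha)$ and
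$Y(\beta)$ are L-spaces and
$|H_1(Y(\alpha+\beta))|=|H_1(Y(\alpha))|+|H_1(Y(\beta))|$, then
$Y(\alpha+\beta)$ is an L-space.
\end{prop}

\begin{prop}\label{Lspaces}
If $r_1,r_2\geq 1$ are rational, then $S^3_{r_1,r_2}(\WL)$ is an L-space.
\end{prop}

\begin{proof}
Let $s=a/b\geq1$, with $a,b>0$ coprime. We claim that if $S^3_{1,s}(\WL)$ is an
L-space, then so is $S^3_{p/q,s}(\WL)$ for every $p/q\in[1,\infty]$.

This holds for $1/1$ by assumption. It holds for $1/0$ because
$S^3_{\infty,s}(\WL)$ is a surgery on the unknot. Any other reduced fraction in
$[1,\infty]$ is $(p'+p'')/(q'+q'')$ for two Farey neighbours $p'/q'$ and
$p''/q''$ in $[1,\infty]$. Since the linking number is zero, the three
surgeries have first homology of orders $(p'+p'')a$, $p'a$ and $p''a$.
Proposition \ref{triangle} gives the claim by induction on the numerator.

The manifold $S^3_{1,1}(\WL)$ is $+1$-surgery on the right-handed trefoil, that
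is, the Poincar\'e sphere. By the claim with $s=1$, the manifold
$S^3_{r_2,1}(\WL)\cong S^3_{1,r_2}(\WL)$ is an L-space. Now apply the claim with
$s=r_2$.
\end{proof}

\section{Coorientable taut foliations}\label{sec:fol}

\subsection{Background}\label{sec:back}

As in \cite{S1}, foliations are of class $C^{\infty,0}$: the leaves are smooth,
and all derivatives in the leaf directions are continuous. A foliation of a
closed manifold is \textbf{taut} if each leaf meets a smooth closed
transversal. We use the following obstruction.

\begin{theorem}[\cite{OS1,Bow,KR}]\label{obstruction}
An L-space carries no cooriented taut foliation.
\end{theorem}

A foliation of a torus is \textbf{linear} if it is isotopic to a foliation by
parallel straight lines. On the boundary of a knot exterior, with meridian
$\mu$ and longitude $\lambda$, it has slope $r$ if the lines have direction
$r\mu+\lambda$.

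\begin{lemma}\label{cap}
If $Y$ has a fillable foliation whose boundary slopes are all rational, then
the Dehn filling of $Y$ along these slopes has a cooriented taut foliation.
\end{lemma}

\begin{proof}
Each boundary torus is fibered by closed leaves. Extend the foliation and its
coorientation by the meridian discs of the filling solid tori. The cores of
these solid tori are closed transversals, and every leaf meets one of them.
\end{proof}

From now on $\chi\colon\R\to[0,1]$ is a smooth function with $\chi(x)=0$ for
$x\leq-\frac12$ and $\chi(x)=1$ for $x\geq\frac12$.

\subsection{Constructing foliations on the trefoil exterior}\label{sec:constr}

\subsubsection{The trefoil exterior and its fiber}

Place the trefoil on a Heegaard torus of $S^3$, and thicken the annulus that is
its complement in this torus. This gives the classical decomposition
\[
X=U\cup N\cup V,\qquad N=[-1,1]\times[-1,1]\times\R/6\Z ,
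\]
where $U$ and $V$ are solid tori. We use coordinates $(x,y,t)$ on $N$ and call
$t$ the \textbf{height}. The $t$-circles are regular fibers of the Seifert
fibration of $X$.

The face $x=-1$ of $N$ is glued to $U$ and winds twice around it. The face
$x=1$ is glued to $V$ and winds three times around it. Accordingly, we foliate
$U$ and $V$ by meridian discs so that
\begin{itemize}
\item each disc of $U$ meets $N$ in two segments, of heights $t$ and $t+3$;
\item each disc of $V$ meets $N$ in three segments, of heights $t$, $t+2$ and
$t+4$.
\end{itemize}

The height modulo $1$ thus extends to a fibration $X\to\R/\Z$. Its fiber over
$0$ is made of the six rectangles $R_n=\{t=n\}$ with $n\in\Z/6\Z$, three discs
of $U$ and two discs of $V$. For $n\in\Z/3\Z$, let $b_n$ be the band formed by
$R_n$, $R_{n+3}$ and the disc of $U$ between them. Each of the three bands
joins the two discs of $V$, so the fiber is connected. The fiber surface of a
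knot is unique up to isotopy, so we may take this fiber to be $F$. The
monodromy $h$ raises heights by $1$ and permutes the bands cyclically.

Deleting $b_0$ from $F$ leaves an annulus $H$. Its core $\gamma$ follows the
itinerary
\begin{equation}\label{itinerary}
R_1\xrightarrow{\;U\;}R_4\xrightarrow{\;V\;}R_2\xrightarrow{\;U\;}R_5
\xrightarrow{\;V\;}R_1 .
\end{equation}

\begin{lemma}\label{core}
Some isotopy of $X$ takes $(F,e)$ to $(F,\gamma)$.
\end{lemma}

\begin{proof}
The curve $\gamma$ runs over $b_1,b_2$ and $h(\gamma)$ runs over $b_2,b_0$, so
they form a basis of $H_1(F)$. On $H_1(F)$ we have $h^2-h+1=0$, this being the
Alexander polynomial of the trefoil. Hence the class $i\gamma+jh(\gamma)$ has
intersection number $\pm(i^2+ij+j^2)$ with its image under $h$. This number is
$\pm1$ only for the classes $\pm\gamma$, $\pm h(\gamma)$ and $\pm h^2(\gamma)$.

The monodromy of the plumbing is a product of one Dehn twist along $e$ and one
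along the other core \cite{G1}, and the two cores meet once. So
$e\cdot h(e)=\pm1$, and $e$ is homologous up to sign to some $h^n(\gamma)$. In a
one-holed torus it is then isotopic to $h^n(\gamma)$. Flowing back $n$ times
around the fibration takes $(F,h^n(\gamma))$ to $(F,\gamma)$.
\end{proof}

\subsubsection{A family of foliations}

Let $\mathcal D$ be the convex set of increasing diffeomorphisms of $\R$ that
commute with $t\mapsto t+6$. For $\psi\in\mathcal D$, foliate $N$ by the
rectangles
\[
R^\psi_s=\bigl\{\,t=(1-\chi(x))\,s+\chi(x)\,\psi(s)\,\bigr\},
\qquad s\in\R/6\Z .
\]
The rectangle $R_s^\psi$ meets $U$ at height $s$ and $V$ at height $\psi(s)$.
Together with the meridian discs, these rectangles form a smooth foliation
$\F_\psi$ of $X$. It is cooriented by increasing height and transverse to
$\partial X$. Every leaf contains a rectangle, and therefore meets
$\partial X$. For $\psi=\mathrm{id}$ we recover the fibration.

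\begin{lemma}\label{slope}
Let $L>0$. Suppose that the map
\[
g_\psi(t)=\psi\bigl(\psi^{-1}(t)+3\bigr)-2
\]
is conjugate to $t\mapsto t+6/L$ by an element of $\mathcal D$. Then $\F_\psi$
is fillable, with boundary slope $6-L$.
\end{lemma}

\begin{proof}
Let $f\subset\partial X$ be the circle $\{x=y=1\}$, oriented by height. It is
the Seifert fiber of the right-handed trefoil, so we may orient $\mu$ and
$\lambda$ so that $f=6\mu+\lambda$.

Follow a leaf of $\F_\psi|_{\partial X}$, starting at height $t$ on $f$. It
crosses the face $y=1$ and reaches $U$ at height $\psi^{-1}(t)$. It runs along
a disc of $U$ to the face $y=-1$, arriving at height $\psi^{-1}(t)+3$. It
crosses that face and reaches $V$ at height $\psi(\psi^{-1}(t)+3)$. Finally it
runs along a disc of $V$ back to $f$, which changes the height by $\pm2$ modulo
$6$. After reversing the coordinate $y$ if necessary, this change is $-2$.

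So $g_\psi$ is a lift of the first return map to $f$. The boundary foliation is
therefore the suspension of a rotation, and is linear.

To find its slope, close up the leaf segment just described by the path in $f$
from $g_\psi(t)$ back to $t$. By continuity, the class
$\eta\in H_1(\partial X)$ of this loop depends neither on $t$ nor on
$\psi\in\mathcal D$. On average, each return advances by $1/L$ of a turn along
$f$, so the leaves have direction $L\eta+f$.

For $\psi=\mathrm{id}$ we have $g_\psi(t)=t+1$ and the leaves are longitudes, so
$6\eta+f=\pm\lambda$. As $\eta$ is an integral class, the sign is $+$ and
$\eta=-\mu$. In general, then, the direction is $(6-L)\mu+\lambda$.
\end{proof}

\subsubsection{Two diffeomorphisms of the line}

The next lemma provides the right $\psi$. The bound $L>5$ in it is the source of
the bound $r<1$.

\begin{lemma}\label{AB}
For every real $L>5$ with $L\neq6$, there are increasing diffeomorphisms $A,B$
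of $\R$ such that
\[
A^2(t)=B^3(t)=t+L,\qquad B^{-1}A(t)=t+1,
\]
and such that $C=B^{-2}AB^{-1}A$ fixes $0$ and is smoothly conjugate near $0$
to $z\mapsto e^\kappa z$, with $\kappa\neq0$.
\end{lemma}

\begin{proof}
Cover $\R\mathrm P^1$ by $\R$ via $t\mapsto[\cos\pi t:\sin\pi t]$. Let $G$ be the
group of all lifts to $\R$ of elements of $\mathrm{PSL}_2(\R)$. The translation
$Z(t)=t+1$ is central in $G$. For $1\leq k<\sqrt3$ put
\[
a=\begin{pmatrix}0&-k\\ 1/k&0\end{pmatrix},\qquad
b=\frac12\begin{pmatrix}1&-\sqrt3\\ \sqrt3&1\end{pmatrix}.
\]
Lift $b$ to $B_0(t)=t+\frac13$. Lift $a$ to $A_0\in G$, continuously in $k$ and
with $A_0(t)=t+\frac12$ for $k=1$. Since $a^2=-I$, continuity gives
$A_0^2=B_0^3=Z$. We have
\[
\tr(b^{-1}a)=\frac{\sqrt3}{2}\Bigl(k+\frac1k\Bigr)=2\cos\pi\theta ,
\]
where $\theta$ decreases from $\frac16$ to $0$ as $k$ increases from $1$ to
$\sqrt3$. Thus $b^{-1}a$ is elliptic, and $B_0^{-1}A_0$ is conjugate in $G$ to
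the translation by a number in $\pm\theta+\Z$. This number is a translation
number, so it is continuous in $k$. It equals $\frac16$ for $k=1$, hence it is
always $\theta$.

We now choose $\theta\in(0,\frac16)$ and the pair $A,B$.
\begin{itemize}
\item If $L>6$, take $\theta=1/L$, $A=A_0$ and $B=B_0$. Then $A^2=B^3=Z$, and
$B^{-1}A$ is conjugate in $G$ to $t\mapsto t+1/L$.
\item If $5<L<6$, take $\theta=1-5/L$, $A=Z^3A_0^{-1}$ and $B=Z^2B_0^{-1}$. Then
$A^2=B^3=Z^5$, and $B^{-1}A=ZB_0A_0^{-1}$ is conjugate in $G$ to
$t\mapsto t+1-\theta=t+5/L$.
\end{itemize}

In both cases $A^2=B^3$ is central, so $C=BA^{-1}B^{-1}A$ and
$ACA^{-1}=C^{-1}$. A map that moves every point in the same direction cannot be
conjugated to its inverse by an increasing map. Hence $C$ has a fixed point.

Moreover, $C$ lifts a commutator of $a^{\pm1}$ and $b^{\pm1}$. As $\tr a=0$ and
$\tr b=1$, the trace identity for commutators shows that this matrix has trace
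\[
(\tr a)^2+(\tr b)^2+(\tr b^{-1}a)^2-\tr a\,\tr b\,\tr(b^{-1}a)-2
=4\cos^2\pi\theta-1>2 .
\]
It is therefore hyperbolic. In a suitable projective coordinate at the fixed
point, $C$ is $z\mapsto e^\kappa z$ with $\kappa\neq0$.

Finally, conjugate $A$ and $B$ in $G$ so that $B^{-1}A$ is a translation. Then
conjugate by the increasing affine map that makes this translation $t+1$ and
moves the fixed point of $C$ to $0$. In both cases $A^2=B^3$ becomes $t+L$.
\end{proof}

\subsubsection{Proof of Theorem \ref{trefoil}}

By Lemma \ref{core} we may assume $e=\gamma$. Apply Lemma \ref{AB} with
$L=6-r$. We have $A(t)=B(t+1)$ and $C(t)=B^{-1}(t+2)$. Thus $C(0)=0$ says that
$B(0)=2$, and so
\begin{equation}\label{points}
0<1<B(0)<B(1)=A(0),\qquad A(1)=B(2)=B^2(0).
\end{equation}

Both $A$ and $B$ move every point to the right, because $A^2$ and $B^3$ do. By
\eqref{points}, the points $0$ and $1$ lie in the fundamental domain $[0,A(0))$
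of $A$ and in the fundamental domain $[0,B(0))$ of $B$. Hence there are
increasing diffeomorphisms $u,v$ of $\R$ with
\[
u(A(t))=u(t)+3,\qquad v(B(t))=v(t)+2,\qquad u(0)=v(0)=1,\qquad u(1)=v(1)=2 .
\]
Both conjugate $t\mapsto t+L$ to $t\mapsto t+6$, so $\psi=vu^{-1}$ belongs to
$\mathcal D$. We check that $\F_\psi$ has the required properties.

\begin{itemize}
\item \emph{The boundary slope.} We have $g_\psi=vB^{-1}Av^{-1}$. The element
$\frac6Lv^{-1}$ of $\mathcal D$ conjugates this map to $t\mapsto t+6/L$. By Lemma
\ref{slope}, $\F_\psi$ is fillable with slope $6-L=r$.

\item \emph{The annulus $H$ lies in a leaf.} By \eqref{points},
\[
u(A(0))=4=v(B(1))=v(A(0)),\qquad u(A(1))=5=v(B^2(0))=v(A(1)).
\]
So $\psi$ fixes $1,2,4$ and $5$, and $R^\psi_n=R_n$ for these four values of
$n$. The rest of $H$ consists of meridian discs of $U$ and $V$.

\item \emph{The holonomy of $\gamma$.} Give the label $\tau$ to the rectangle
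that meets $U$ at height $u(\tau)$ and $V$ at height $v(\tau)$. Then $R_1$ has
label $0$. The four steps of \eqref{itinerary} change the height by $+3$ in $U$,
by $-2$ in $V$, by $+3$ in $U$ and by $-4$ in $V$. On labels they act by $A$,
$B^{-1}$, $A$ and $B^{-2}$, in this order. So the holonomy of $\gamma$ is the
germ of $C$ at $0$, which is hyperbolic. \qed
\end{itemize}

\subsection{Surgery along a curve in a leaf}\label{sec:surg}

\begin{proof}[Proof of Proposition \ref{surgery}]
The leaves are orientable, so $\gamma$ has an annular neighbourhood in its
leaf. Near this annulus, $\F$ is the suspension of the holonomy of $\gamma$.
After rescaling, $\gamma$ therefore has a neighbourhood $Q\times S^1$, with
coordinates $(x,z)\in Q=(-4,4)^2$ and $y\in S^1=\R/\Z$, in which
\[
\gamma=\{(0,0)\}\times S^1,\qquad \F=\ker(dz-\kappa z\,dy),\qquad\kappa\neq0 .
\]

Let $D\subset Q$ be the closed disc of radius $1$ centred at $(0,2)$. The core of
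$D\times S^1$ is isotopic to $\gamma$, and the leaf framing of $\gamma$
corresponds to the slope $\ell=\{\mathrm{pt}\}\times S^1$. So we may take
$Y'=Y\setminus(\operatorname{int}D\times S^1)$ as the exterior of $\gamma$.

Put $P=\{(x,z)\in Q: z>0\}\setminus\operatorname{int}D$. Define a $1$-form on $P$
by
\[
\xi=\chi'(x)\,dx\quad\text{where } z<2,\qquad \xi=0\quad\text{where } z\geq2 .
\]
It is smooth and closed, and it is supported in a strip that runs from $D$ down
to the line $z=0$. Its integral over the counterclockwise circle $m=\partial D$
is $1$. For $c\in\R$, consider on $P\times S^1$ the nowhere vanishing closed form
\[
\omega_c=\frac{dz}{z}-\kappa\,dy+c\,\xi .
\]
Let $\F'$ be $\ker\omega_c$ on $P\times S^1$, and $\F$ on the rest of $Y'$. Since
$\omega_0$ defines $\F$, the foliation has changed only over the strip.

\begin{itemize}
\item \emph{$\F'$ is a cooriented foliation.} It is smooth except possibly
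along $z=0$. There, with $y$ restricted to an interval, its plaques are the
graphs
\[
z=w\,e^{\kappa y-c\chi(x)}\quad(w\geq0),\qquad z=w\,e^{\kappa y}\quad(w\leq0),
\]
for $w$ near $0$. All their derivatives in $x$ and $y$ are continuous in
$(x,y,w)$, so $\F'$ is of class $C^{\infty,0}$. The form $z\omega_c$ extends
continuously by $dz-\kappa z\,dy$, so the coorientation of $\F$ carries over.

\item \emph{The new boundary slope.} As $\omega_c(\partial_y)=-\kappa\neq0$, the
foliation $\F'$ is transverse to $\partial D\times S^1$. On this torus
$\omega_c$ is closed, and a shear in the $y$-direction gives it constant
coefficients. Its periods are $c$ on $m$ and $-\kappa$ on $\ell$. So $\F'$ is
linear there, with direction $\kappa m+c\,\ell$. Every slope other than $\ell$
arises from some $c$.

\item \emph{Every leaf meets $\partial Y'$.} On $P\times S^1$ the leaves are
transverse to the circle factor, so each of them projects onto $P$ and meets
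$\partial D\times S^1$. A leaf of $\F'$ that avoids $P\times S^1$ is a leaf of
$\F$, and so it meets $\partial Y$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Whitehead link case}\label{sec:WL}

We use the usual picture of $\WL$ as a Whitehead double together with a
meridian of its solid torus. Let $E$ be a thin band around the equator $e$ of a
round sphere. Plumb a positive Hopf band to $E$, on the outside of the sphere,
to obtain a one-holed torus $F$. Then $K_1=\partial F$, and $K_2$ is a small
circle that encircles the band $E$ away from the plumbing square.

\begin{lemma}\label{dual}
The exterior of $\WL$ is the exterior of the core of a Hopf band in the trefoil
exterior $X$, as in Theorem \ref{trefoil}. The slopes on $K_1$ correspond to the
same slopes on the trefoil, and the meridian $\mu_2$ of $K_2$ corresponds to the
framing given by the fiber surface.
\end{lemma}

\begin{proof}
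Perform $+1$-surgery on $K_2$. The result is $S^3$ again, with a full
left-handed twist inserted in $E$. This makes $E$ a positive Hopf band with core
$e$. So $K_1$ becomes the right-handed trefoil and $F$ becomes its fiber
surface. The slopes on $K_1$ do not change, because the linking number is zero.
The exterior of $\WL$ is the exterior in $X$ of the core $K_2^*$ of the surgery
solid torus.

Before the surgery, the flat equatorial disc bounded by $e$ meets $F$ only along
$e$, orthogonally, and meets $K_2$ once. In the exterior of $\WL$ it leaves an
annulus that joins $e$ to $\mu_2$. Since the surgery is integral, $\mu_2$ is a
longitude of the surgery solid torus. We can therefore slide $K_2^*$ across the
annulus onto $e$. This isotopy takes the framing $\mu_2$ to the framing of $e$
normal to $F$, which is the framing given by $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
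If $\min(r_1,r_2)\geq1$, then $M$ is an L-space by Proposition \ref{Lspaces}. By
Theorem \ref{obstruction} it has no cooriented taut foliation.

If $\min(r_1,r_2)<1$, the symmetry of the link lets us assume that $r_1<1$. Take
the foliation of $X$ given by Theorem \ref{trefoil} for $r=r_1$. Its leaf through
$e$ induces the same framing as $F$, and by Lemma \ref{dual} this framing is the
slope $\infty$ on $K_2$. Since $r_2\neq\infty$, Proposition \ref{surgery} gives a
fillable foliation of the exterior of $\WL$ with slopes $(r_1,r_2)$. By Lemma
\ref{cap}, $M$ carries a cooriented taut foliation. By Theorem
\ref{obstruction}, it is not an L-space.
\end{proof}

\begin{remark}
The slopes were required to be rational only for the Dehn filling. The same
construction gives a fillable foliation of the exterior of $\WL$ for all real
slopes $(r_1,r_2)$ with $r_1<1$ and $r_1\neq0$.
\end{remark}

\end{document}
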